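# The differential graded Verlinde formula via Hochschild complexes in the Drinfeld center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the differential graded Verlinde formula of Schweigert and Woike, for both Hochschild cochains and Hochschild chains. The formulas that solve Deligne's conjecture are planar, so they also make sense inside the Drinfeld center. There they act on resolutions of a single commutative algebra, and such actions are unique up to homotopy.

## 1. The theorem and what is new

Let $\mathcal C$ be a modular category, not necessarily semisimple, over an algebraically closed field $k$ of any characteristic. Let $CH_*$ and $CH^*$ be the Hochschild complexes of $\operatorname{Proj}\mathcal C$. They are the values on the torus of the differential graded modular functor of $\mathcal C$ and of its dual [SW2]. In particular, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts on both.

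Each complex has a *Verlinde* $E_2$-structure $\otimes$, induced by the braided monoidal product. Each also has a *Deligne* $E_2$-structure. On cochains this extends the cup product $\smile$. On chains it is the structure $\star$ that the cyclic Deligne conjecture attaches to the modified trace. We recall all four structures below.

**Theorem** ([SW, Theorems 5.2 and 5.6]).

**(A)** *The action of $S^{-1}$ is an equivalence of $E_2$-algebras $(CH^*,\otimes)\simeq(CH^*,\smile)$.*

**(B)** *The action of $S$ is an equivalence of non-unital $E_2$-algebras $(CH_*,\otimes)\simeq(CH_*,\star)$. Up to homotopy, both products are concentrated in degree zero.*

**The known proof.** The only proof I know is the original one. Its part (A) rests on the Comparison Theorem [SW3, Theorem 5.1]. That theorem identifies a Gerstenhaber structure defined through the monoidal product with the classical one, and its authors describe the proof as very involved. Part (B) uses the Nakayama functor, the relation between the two adjoints of the forgetful functor of the center, and an auxiliary product on the coend.

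**What is new.**

- The Comparison Theorem is replaced by an evaluation map that commutes strictly with all of Deligne's operations. No bracket or commutativity homotopy is computed.
- Multiplicativity of the Drinfeld map follows from an adjunction. The Nakayama functor, the left adjoint and the auxiliary product are not needed.
- The comparison is more precise. In [SW], the Deligne structure on cochains is identified by the Gerstenhaber algebra it induces. We obtain the McClure–Smith $E_2$-algebra itself. On chains, the proof of [SW, Theorem 4.4] compares the products in degree zero. That takes a few lines here (end of §5), and we also compare all the higher operations.

We quote standard structure theory and the constructions of the objects in the statement. None of the quoted results compares a Verlinde structure with a Deligne structure.

The method borrows Fiedorowicz's braided operads [Fi], Davydov's center of an algebra [Da], and the anchored diagrams of Henriques, Penneys and Tener [HPT].

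## 2. The $S$-transformation

### Standard facts

We treat $\mathcal C$ as strict pivotal, with braiding $c$, evaluation $d_X:X^\vee\otimes X\to I$ and coevaluation $b_X:I\to X\otimes X^\vee$. A *mate* of a morphism is obtained by bending its legs. For $h:Y\to X$, put
$$\check h=(Y^\vee\otimes h)\,b_{Y^\vee}:I\to Y^\vee\otimes X .$$
Simplicial and cosimplicial objects are turned into complexes by normalizing.

Let $\mathcal Z$ be the Drinfeld center, with half-braidings $\sigma_X:Z\otimes X\to X\otimes Z$. Let $U:\mathcal Z\to\mathcal C$ be the forgetful functor, often suppressed, and let $R$ be its right adjoint. Put $\Gamma=\mathcal C(I,-)$. We use the following facts [EGNO, BV, KL].

- In $\mathcal C$ and in $\mathcal Z$, the projective objects are the injective ones, and they form a tensor ideal. The functors $U$ and $R$ are exact and preserve them.
- We have $UR(V)=\int_X X\otimes V\otimes X^\vee$. The adjoint $Z\to R(V)$ of $g:Z\to V$ has as its $X$-component the mate of $(X\otimes g)\sigma_X$.
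- Such ends and coends can be computed on the projective objects, or on one projective generator.
- $R(I)$ is an algebra, with product adjoint to the tensor square of the counit $UR(I)\to I$. Put $\mathbb A=UR(I)$. The projections $\pi_X:\mathbb A\to X\otimes X^\vee$ are algebra maps, so $\mathbb A$ acts naturally on every object.

The modified trace $\tau$ on projective objects is cyclic and non-degenerate, and it is compatible with left and right partial traces [GKP]. For projective $X$ and $Y$, write
$$\sum\alpha\otimes\beta\in\mathcal C(X,Y)\otimes\mathcal C(Y,X)$$
for the sum over dual bases. This copairing is symmetric in $X$ and $Y$. It is also natural: for $g:X\to X'$,
$$\sum\alpha\otimes g\beta=\sum\alpha' g\otimes\beta' .\tag{1}$$

### The Drinfeld and Radford maps

Give $X'^\vee\otimes X$ the half-braiding
$$\sigma_Y=(c^{-1}_{Y,X'^\vee}\otimes X)(X'^\vee\otimes c_{X,Y}).$$
The maps
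$$j=c_{X'^\vee\otimes X,\,Y'^\vee}\otimes Y:\ (X'^\vee\otimes X)\otimes(Y'^\vee\otimes Y)\to(X'\otimes Y')^\vee\otimes(X\otimes Y)$$
are associative morphisms in $\mathcal Z$. Cancelling inverse crossings gives
$$j\sigma=X'^\vee\otimes c_{X,\,Y'^\vee\otimes Y}=\big((c_{X',Y'}^{-1})^\vee\otimes c_{X,Y}\big)\,j.\tag{2}$$
So $j$ induces a product $\mu$ on $\mathbb F=\int^XX^\vee\otimes X$ that makes it a commutative algebra $T$ in $\mathcal Z$. This is Lyubashenko's product, with the half-braiding called "dolphin" in [SW].

The evaluations induce an algebra map $\varepsilon:\mathbb F\to I$. Its adjoint
$$\mathbb D:T\to R(I)$$
is therefore an algebra map in $\mathcal Z$. It is the Drinfeld map, because on $X^\vee\otimes X\otimes Y$ we have
$$(Y\otimes\varepsilon)\sigma_Y=(d_X\otimes Y)(X^\vee\otimes c_{Y,X}c_{X,Y}).$$
Non-degeneracy of the braiding implies that $\mathbb D$ is invertible and that $\overline{\mathcal C}\boxtimes\mathcal C\simeq\mathcal Z$ [Sh]. In particular, $X'^\vee\otimes X$ is projective in $\mathcal Z$ when $X$ and $X'$ are projective.

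Let $\Lambda:I\to\mathbb F$ be a nonzero two-sided integral. Let $\mathbb A$ act on $\mathbb F$ through the factor $X^\vee$. The Radford map $\Psi:\mathbb A\to\mathbb F$ is the $\mathbb A$-linear map sending $1$ to $\Lambda$. (In [SW] it is introduced through adjoints and then put in this usual form.)

Lyubashenko's automorphism $\mathbb S$ of $\mathbb F$ double-braids its input with the first leg of $\Lambda$ and then applies $\varepsilon$ to the input. By the formula for $\mathbb D$, this says
$$\mathbb S=\Psi\mathbb D.$$
Its square is a nonzero multiple of the inverse antipode [Ly]. In particular, $\Psi$ is invertible.

Relabel $\mathbb A=\int_XX^\vee\otimes X=\mathbb F^\vee$. By (1), the maps
$$\Omega_{Y,X}=\sum\alpha^\vee\otimes\beta:\ Y^\vee\otimes Y\to X^\vee\otimes X\qquad(X,Y\text{ projective})$$
define a morphism $\Omega:\mathbb F\to\mathbb A$. The next statement appears in [SW, §4]. We prove it directly.

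**Lemma 1.** *$\Omega\Psi$ is a nonzero scalar.*

*Proof.* The map $\Omega$ is $\mathbb A$-linear, because the action is natural. It is nonzero, because tensoring morphisms is injective on $\mathcal C(Y^\vee,X^\vee)\otimes_k\mathcal C(Y,X)$. So it suffices to show that
$$z=\Omega\Lambda\in\Gamma\mathbb A=\operatorname{End}(\mathrm{id}_{\mathcal C})$$
is a scalar.

By the partial trace property, bending a $V$-leg takes dual bases for the pair $(X,Y\otimes V)$ to dual bases for $(X\otimes V^\vee,Y)$. Hence
$$\Omega_{Y\otimes V,X}=(d_V\otimes X^\vee\otimes X\otimes d_V)(V^\vee\otimes\Omega_{Y,X\otimes V^\vee}\otimes V).$$
Pass to the coend over $Y$ and insert $\Lambda$. By the definition of $j$, the left side becomes the $X$-component of $\Omega\mu(\Lambda\otimes-)=z\varepsilon$, restricted to $V^\vee\otimes V$. Unbending the legs gives
$$z_X\otimes V^\vee=z_{X\otimes V^\vee}.$$
Choose a projective $X$ with an epimorphism $X\to I$. Naturality of $z$ gives $z_{V^\vee}=z_I\cdot\mathrm{id}$ for every $V$. ∎

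We scale $\tau$ so that $\Omega=\Psi^{-1}$. This is the normalization of [SW]. Part (B) requires a normalization, since rescaling $\tau$ rescales $\star$.

### The action on Hochschild complexes

Fix a projective generator $P$, and put
$$A=\operatorname{End}(P),\qquad B=P\otimes P^\vee .$$
The object $B$ is an algebra with unit $b_P$, and $\Gamma B=A$. It is also a coalgebra with counit $d_{P^\vee}$.

Allowing infinite sums, form the bar and cobar complexes
$$M_q=\bigoplus_{X_0,\dots,X_q\text{ projective}}(X_q^\vee\otimes X_0)\otimes\mathcal C(X_0,X_1)\otimes\dots\otimes\mathcal C(X_{q-1},X_q),$$
$$W^p=\operatorname{Hom}_k(A^{\otimes p},B).$$
Then $\Gamma M=CH_*$ and $\Gamma W=CH^*(A)$. We write a chain as a loop $(a_0,\dots,a_q)$ in which $a_0$ is applied first.

Let $M^P\subset M$ be the part where every $X_i$ equals $P$. By Morita invariance, this inclusion and the restriction $CH^*\to CH^*(A)$ are equivalences. The Deligne operations are given by the same formulas for $A$ and for $\operatorname{Proj}\mathcal C$, so on the Deligne side we may work with $A$.

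The complex $M$ is a projective resolution of $T$, and $W$ is an injective resolution of $\mathbb A$. To see this, note that tensoring over $A$ with $P$ or with $P^\vee$ is exact. By the Künneth formula, $\operatorname{Tor}^{A^e}_{>0}(N,P^\vee\otimes P)$ vanishes for bimodules $N=N'\otimes_kN''$. All simple bimodules have this form, so it also vanishes for $N=A$. This proves the claim for $M^P$. The claim for $W$ is its dual, with $P^\vee$ in place of $P$.

By the construction of the modular functor [SW2, Theorem 5.4],
$$S\text{ acts on }CH_*\text{ by }\Gamma\text{ of a lift of }\Psi\mathbb D\text{ to projective resolutions.}\tag{3}$$

The trace identifies $(\Gamma M^P)^*$ with $\Gamma\big((M^P)^\vee\big)$. Since $(M^P)^\vee$ is an injective resolution of $\mathbb A$, this identifies the dual block with $CH^*$. On it, $S^{-1}$ acts by the transpose of $S$, hence by a lift of $\mathbb D^\vee\Psi^\vee$.

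We have $\mathbb D^\vee=\mathbb D$, because the clasp defining $\mathbb D$ is invariant under a half-turn of the plane. We have $\Psi^\vee=\Psi$, because $\Omega_{Y,X}^\vee=\Omega_{X,Y}$. Therefore
$$S^{-1}\text{ acts on }CH^*\text{ by }\Gamma\text{ of a lift of }\mathbb D\Psi\text{ to injective resolutions.}\tag{4}$$
One could instead pair chains with cochains term by term. That identification differs from ours by the relabelling $X\mapsto X^\vee$, that is, by the antipode. The antipode commutes with $\mathbb S$, so (4) is unchanged.

## 3. Uniqueness of $E_2$-structures on resolutions

Let $\mathrm{Br}_n\supset\mathrm{PBr}_n$ be the braid group and the pure braid group. Call a braided dg operad $\mathcal O$ *admissible* if it is augmented over the commutative operad and each $\mathcal O(n)\to k$ is a free resolution of $k[\mathrm{Br}_n]$-modules. The chains on the universal covers of the little discs spaces form an example [Fi].

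The aritywise tensor product of two admissible operads is admissible and maps to both factors. These maps induce quasi-isomorphisms on $\mathrm{PBr}_n$-coinvariants. So $\mathcal O/\mathrm{PBr}$ is a model of the $E_2$-operad for every admissible $\mathcal O$. We identify all models in this way, which also fixes the orientation conventions.

A *model* of $T$ is an injective or projective resolution $L$ of $T$ in $\mathcal Z$, together with an action of an admissible operad that induces the multiplication of $T$ on $H_0$. In the projective case we omit arity $0$.

For $x:I\to UZ$ and $y:I\to UZ'$, naturality of the half-braiding gives
$$\sigma(x\otimes y)=y\otimes x.\tag{5}$$
So braids act on invariants as permutations, and $\Gamma L$ is an $E_2$-algebra.

**Lemma 2.** *Let $L$ and $L'$ be models of $T$, both injective or both projective. Let $f:L\to L'$ lift $\mathrm{id}_T$. Then $\Gamma f$ is, up to homotopy, an equivalence of $E_2$-algebras.*

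*Proof.* By tensoring the two operads, we may assume that one admissible $\mathcal O$ acts on both models. Form the mapping path complex
$$N_i=L_i\oplus L'_i\oplus L'_{i+1},\qquad d(x,y,z)=(dx,\ dy,\ fx-y-dz).$$
Its projections $p:N\to L$ and $p':N\to L'$ are homotopy equivalences, and $fp\simeq p'$.

Let $\mathcal Q(n)$ consist of the pairs $(o,\psi)\in\mathcal O(n)\times\operatorname{Hom}_{\mathcal Z}(N^{\otimes n},N)$ with
$$p\psi=o\,p^{\otimes n},\qquad p'\psi=o\,p'^{\otimes n}.$$
This is a braided operad acting on $N$, and $p,p'$ are maps of $\mathcal Q$-algebras.

The map $\mathcal Q(n)\to\mathcal O(n)$ is onto. Its kernel is $\operatorname{Hom}_{\mathcal Z}(N^{\otimes n},L')$, shifted down by one. The $i$-th homology of the kernel is therefore $\operatorname{Ext}_{\mathcal Z}^{-i-1}(T^{\otimes n},T)$, which vanishes for $i\ge0$. The connecting map $H_0\mathcal O(n)\to\mathcal Z(T^{\otimes n},T)$ is the difference of the two induced multiplications, so it is zero.

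Hence the truncation $\mathcal Q_{\ge0}\to\mathcal O$ is a quasi-isomorphism. The operad $\mathcal O\otimes\mathcal Q_{\ge0}$ is admissible and acts on the diagram $L\leftarrow N\to L'$. Apply $\Gamma$. ∎

Both Verlinde algebras come from models of $T$.

**Cochains.** By definition, $(CH^*,\otimes)$ is $\Gamma$ of an injective model of $T$, transported along $\Psi$ ([SW, §3], [SW3, §3]). By Lemma 2, we may use any injective model.

**Chains.** By definition, $(CH_*,\otimes)$ comes from functoriality of the cyclic bar construction [SW1, Proposition 3.11]. Explicitly, let $E\mathrm{Br}_n$ be the contractible simplicial set with $q$-simplices $(\gamma_0,\dots,\gamma_q)\in\mathrm{Br}_n^{q+1}$. Such a simplex tensors $n$ loops together and then transports the $i$-th object of the resulting loop along the braid $\gamma_i$.

The same rule defines an action on $M$. On the coefficients $X_q^\vee\otimes X_0$, use $j$ followed by $(\gamma_q^{-1})^\vee\otimes\gamma_0$. Equation (2) says that this action is braid-equivariant. It induces $\mu$ on $H_0$. It induces the given action on $\Gamma M$, since $j$ takes $\check f\otimes\check g$ to the mate of $f\otimes g$. Passing to chains by the shuffle map, we see that $M$ is a projective model with $\Gamma M=(CH_*,\otimes)$.

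It remains to obtain the Deligne structures from models. Both constructions start from the following resolution. For a nonzero projective object $Q$,
$$(Q^\vee\otimes Q)^{\otimes(\bullet+1)}\to I,\quad\text{with faces }d_Q,\quad\text{is a projective resolution.}\tag{6}$$
Indeed, after applying the faithful exact functor $Q\otimes-$, the map $b_Q$ contracts it.

## 4. Proof of (A)

### The Deligne structure on cochains

A *term* is an expression such as $a_1f_2(a_2,f_1(a_3))$. It is built, using an associative product with unit $1$, from function symbols $f_1,\dots,f_n$ and variables $a_1,\dots,a_p$. Each of these occurs once, and the variables occur in order. A term is *degenerate* if some $f_i$ has $1$ as an argument.

Terms are operations on Hochschild cochains. They compose by substitution $t\circ_is$ of $s$ for $f_i$. The cofaces and codegeneracies are terms with $n=1$. So the terms without variables form an $n$-fold simplicial set $Y_n$.

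The solution of Deligne's conjecture by McClure and Smith [MS1; MS2, Theorems 3.5 and 4.1] is as follows.

- $|Y_n|$ is a $K(\mathrm{PBr}_n,1)$, and the normalized chains $\mathcal S(n)$ of $Y_n$ form an $E_2$-operad.
- $\mathcal S$ acts on the normalized Hochschild cochains of every algebra. A term $u$ acts by a signed sum $[u]$ of the terms obtained from $u$ by inserting variables as extra arguments of the $f_i$.

For example, $f_1f_2$ gives the cup product, and $f_1(f_2)$ gives Gerstenhaber's circle product. The identities that make $u\mapsto[u]$ an action hold between formal sums of terms, modulo degenerate ones. To see this, apply them to the free algebra with normalized operations $f_i$.

### The same formulas in the center

Define injective objects $J^p=R\big(B\otimes(B^{\otimes p})^\vee\big)$, so that
$$\mathcal Z(Z,J^p)=\mathcal C(Z\otimes B^{\otimes p},B).$$

Let $o(t)=(i_1,\dots,i_n)$ be the order in which the function symbols occur in a term $t$. Given $F_i:Z_i\otimes B^{\otimes p_i}\to B$, define a morphism
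$$Z_{i_1}\otimes\dots\otimes Z_{i_n}\otimes B^{\otimes p}\to B$$
as follows. Move each $Z_i$ to the right over copies of $B$, by its half-braiding, until it stands where $f_i$ stands in $t$. Then evaluate $t$, using the $F_i$ and the product of $B$. By the Yoneda lemma, this defines a morphism in $\mathcal Z$,
$$\langle t\rangle:J^{p_{i_1}}\otimes\dots\otimes J^{p_{i_n}}\to J^p .$$

For two orders $o$ and $o'$, let $\gamma(o,o')$ be the positive braid from $o$ to $o'$ in which any two strands cross at most once. Then
$$\langle t\rangle\circ_i\langle s\rangle=\langle t\circ_is\rangle\;\gamma\big(o(t)\circ_io(s),\ o(t\circ_is)\big).\tag{7}$$
On the left, the strands $Z$ belonging to $s$ move over arguments of $f_i$ that have already been evaluated. By naturality of the half-braiding, they may move over these arguments before evaluation. Any two strands then cross at most once, and collecting the crossings between the $Z$'s gives the right side.

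In particular, $J$ is a cosimplicial object.

**Lemma 3.** *$J$ is an injective model of $T$ over an admissible operad $\widetilde{\mathcal S}$ with $\widetilde{\mathcal S}/\mathrm{PBr}=\mathcal S$. Its augmentation $T\to J^0$ is adjoint to $\pi_P\mathbb D:\mathbb F\to B$.*

*Proof.* *The resolution.* Bend the two output legs of $F:Z\otimes B^{\otimes p}\to B$ downwards, passing the left one under $Z$. This is the bijection
$$F\mapsto(d_P\otimes d_P)(P^\vee\otimes F\otimes P)(\sigma_{P^\vee}\otimes\mathrm{id})\ \in\ \mathcal C\big(Z\otimes(P^\vee\otimes P)^{\otimes(p+1)},\,I\big).$$
It turns the cofaces into precomposition with the faces of (6). So $J$ is $R$ applied to the dual of (6), and it resolves $R(I)$.

Under this bijection, $g\otimes d_P$ corresponds to the mate of $(P\otimes g)\sigma_P$, for any $g:Z\to I$. So the augmentation $R(I)\to J^0$ is adjoint to $\pi_P$. Compose it with the isomorphism $\mathbb D$. Since $\pi_P\mathbb D$ is an algebra map, the term $f_1\cdots f_n$ induces the multiplication of $T$.

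*The operad.* Let $\widetilde Y_n$ be the set of pairs $(u,\gamma)$, where $u\in Y_n$ and $\gamma$ is a braid from the standard order to $o(u)$. Lift the faces, degeneracies and compositions by the rule in (7): cable the given braids, then append the braid $\gamma(-,-)$ leading to the order of the resulting term. Keep all signs.

A substitution can exchange two symbols only if one of them comes from inside an argument of the other. Afterwards the two stand side by side, and no further substitution exchanges them. Thus successive braids satisfy
$$\gamma(o',o'')\,\gamma(o,o')=\gamma(o,o'').$$
In each simplicial or operadic identity, the braid attached to a summand therefore depends only on the resulting term. So all these identities lift. The chains of $\widetilde Y_n$ form a braided operad $\widetilde{\mathcal S}$, free over the braid groups, with quotient $\mathcal S$.

Let $(u,\gamma)$ act on $J$ by $\langle[u]\rangle\gamma$. Every term in $[u]$ has order $o(u)$, and degenerate terms vanish on the normalized complex. So by (7), the identities for $u\mapsto[u]$ lift in the same way, and this is an action.

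*Admissibility.* The map $\widetilde Y_n\to Y_n$ is a principal $\mathrm{PBr}_n$-covering, and its vertices correspond to the elements of $\mathrm{Br}_n$. An edge $\cdots f_i(f_l)\cdots$ joins $\cdots f_if_l\cdots$ to $\cdots f_lf_i\cdots$ and multiplies the braid by a standard generator. So the covering is connected, and its monodromy
$$\mathrm{PBr}_n\cong\pi_1|Y_n|\to\mathrm{PBr}_n$$
is onto. The group $\mathrm{PBr}_n$ is finitely generated and residually finite, so every surjective endomorphism of it is injective. Hence $|\widetilde Y_n|$ is the universal cover, and it is contractible. ∎

### Evaluation

Inserting elements $a_i:I\to B$ into the universal morphism $J^p\otimes B^{\otimes p}\to B$ gives a morphism in $\mathcal C$,
$$\mathrm{ev}:J^p\to\operatorname{Hom}_k(A^{\otimes p},B)=W^p.$$
All half-braidings disappear on such elements, because $\sigma_B(Z\otimes a)=a\otimes Z$. So $\mathrm{ev}$ is cosimplicial, and $\Gamma(\mathrm{ev})$ takes each operation $\langle t\rangle$ to the ordinary operation $t$. Thus
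$$\Gamma(\mathrm{ev}):\Gamma J\to(CH^*(A),\smile)$$
is a strict map of $\mathcal S$-algebras. By Lemma 3, $\mathrm{ev}$ is a map of injective resolutions lifting $\mathbb D$, so it is a homotopy equivalence.

By the definition of the Verlinde algebra and Lemma 2, a lift of $\Psi$ gives an equivalence $(CH^*,\otimes)\simeq\Gamma J$. By (4), its composite with $\Gamma(\mathrm{ev})$ is the action of $S^{-1}$. This proves (A). ∎

## 5. Proof of (B)

We follow the same plan with
$$K_q=R(B^{\otimes(q+1)}).$$
The faces and degeneracies come from the counit and coproduct of $B$. By (6) with $Q=P^\vee$, this is a projective resolution of $R(I)$.

### The Deligne structure on chains

The structure $\star$ is part of Costello's field theory for the symmetric Frobenius algebra $(A,\tau)$ [SW4]. We recall its construction in genus zero from [Co] and [WW, §§2, 6].

Take a disc with $n\ge1$ numbered holes and a base point on each boundary circle. The complex $\mathcal G(n)$ is spanned by oriented graphs in this surface, up to diffeomorphism, of the following kind.

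- Inner vertices have valence at least three.
- Each hole receives exactly one edge, at its base point.
- The outer circle, called the white vertex in [WW], receives one or more edges. One of them ends at the base point, and this one may be a dangling leaf.
- The complement of the graph consists of $n$ discs, one adjacent to each hole.

The differential blows up vertices, including the white one. Composition glues one surface into a hole of another and joins the edges at the base point. It then attaches the remaining loose edges to vertices around that hole in all planar ways.

The operad $\mathcal G$ models genus zero surfaces under gluing, that is, the framed little discs. More precisely, $\mathcal G(n)$ is the cellular complex of a classifying space of the mapping class group. The cells of its universal cover are the graphs in a fixed surface, up to isotopy [Co; ES, Theorems A, B, D and their proofs].

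A graph acts on $CH_*(A)$ by zero unless its inner vertices are trivalent. In that case, for an input of degree $q$ at a hole, draw $q$ further edges from that hole to the outer circle, in all planar ways. Thicken the result to an open cobordism, apply the open field theory of $(A,\tau)$, and sum with signs. The structure $\star$ is the restriction of this action to the unframed little discs.

### Patterns and their two readings

After the further edges are drawn, each complementary region meets the holes in exactly one gap between consecutive edges. Draw a tree in the region, joining this gap to all the gaps of the outer circle that the region meets.

The result is a *pattern*: a planar forest in which each tree has its root on a hole and zero or more ends on the outer circle. Every boundary circle is met at least once. We identify patterns whose trees have isotopic neighborhoods.

A pattern has two readings.

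**On $A$.** The complement of the trees is an open cobordism. It gives a map $A^{\otimes m_1}\otimes\dots\otimes A^{\otimes m_n}\to A^{\otimes m}$. For the pattern of a graph, this is the map used above.

**On $K$.** Choose an *anchoring*: $n$ disjoint arcs from beside the outer base point to the base points of the holes. Given $F_i:Z_i\to B^{\otimes m_i}$, place $F_i$ in the $i$-th hole. Read each tree as an iterated coproduct of $B$, or as the counit if it has no ends. Run $Z_i$ along the $i$-th anchor, crossing over the trees by its half-braiding.

This string diagram is a morphism from the product of the $Z_i$ to $B^{\otimes m}$. By the Yoneda lemma, it defines an operation on $K$ in $\mathcal Z$.

A strand from $\mathcal Z$ slides over every morphism of $\mathcal C$. So the operation depends only on isotopy classes and is compatible with gluing. For the same reason, braiding the anchors precomposes it with the braiding of $\mathcal Z$. This is the calculus of [HPT].

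**Lemma 4.** *There is a map of resolutions $\varphi:M^P\to UK$ lifting $\Omega$ such that $\Gamma\varphi$ intertwines the two readings of every anchored pattern.*

*Proof.* For $a\in A$, define an operator, natural in $X$, by
$$L_a:\mathcal C(P,X)\to\mathcal C(P,B\otimes X),\qquad h\mapsto a\otimes\check h .$$
The counit of $B$ takes $L_a(h)$ to $ha$, and the coproduct takes it to $L_aL_1(h)$. Also, $L_{a'}(h)\,a=L_{a'a}(h)$.

Write $UR(V)=\int_XX^\vee\otimes V\otimes X$, with $X$ projective. On $(P^\vee\otimes P)\otimes a_1\otimes\dots\otimes a_q$, define the $X$-component of $\varphi$ to be
$$\sum\alpha^\vee\otimes L_1L_{a_1}\cdots L_{a_q}(\beta)\qquad(\alpha:X\to P,\ \ \beta:P\to X).$$
The three rules above and (1) show that $\varphi$ is simplicial and lifts $\Omega$.

Elements of $\Gamma R(V)$ are natural transformations $\xi_X:X\to V\otimes X$. In these terms,
$$\varphi(a_0,\dots,a_q)_X=\sum L_{a_0}\cdots L_{a_q}(\beta)\,\alpha.\tag{8}$$

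Every pattern is a composite of faces, degeneracies, rotations of a hole, and juxtapositions of two holes. To see this, extend each tree without ends to the outer circle, to be removed by a face at the end. Push all branchings to the holes, where they are degeneracies. What remains is a system of disjoint arcs. The arcs of some hole end consecutively, so after a rotation that hole splits off by juxtaposition, and we induct on $n$.

Two anchorings differ by braids and by full rotations of holes, and braids act as permutations by (5). So only juxtaposition and rotation remain to be checked.

In the $X$-component of $R(V)$, the strand $X$ passes under the anchor. This gives the following formulas for the two operations on natural transformations.

*Juxtaposition* sends $\xi,\eta$ to $(V\otimes\eta_X)\,\xi_X$. Let $\sum e\otimes e'$ be the copairing of $A$. By naturality of the $L_a$ and by (1), the juxtaposition of $\varphi(a_0,\dots,a_q)$ and $\varphi(a'_0,\dots,a'_r)$ is
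$$\sum L_{a_0}\cdots L_{a_q}\big(L_{a'_0}\cdots L_{a'_r}(\beta')\,\alpha'\beta\big)\,\alpha
=\sum\varphi(a_0e,a_1,\dots,a_q,\,a'_0e',a'_1,\dots,a'_r)_X .$$
This agrees with the reading on $A$. The complement of the pattern consists of strips and one disc with two inputs and two outputs in alternating order. That disc acts by $a_0\otimes a_0'\mapsto\sum a_0e\otimes a_0'e'$.

*Rotation* carries the first strand $B$ under the anchor to the last position. It sends $\xi$ to $\xi'$, where $\xi'_X$ is the left partial trace of $\xi_{B\otimes X}$ over $B$.

Let $\xi=\varphi(a_0,\dots,a_q)$ and $h:B^{\otimes(q+1)}\otimes X\to X$. Since the $\alpha$ and $\beta$ are dual bases, (8) gives
$$\tau(h\xi_X)=\operatorname{tr}(h_*L_{a_0}\cdots L_{a_q}),$$
an ordinary trace on the vector space $\mathcal C(P,X)$. By the partial trace property,
$$\tau(h\xi'_X)=\tau\big((B\otimes h)\,\xi_{B\otimes X}\big)
=\operatorname{tr}(L_{a_0}h_*L_{a_1}\cdots L_{a_q})
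=\operatorname{tr}(h_*L_{a_1}\cdots L_{a_q}L_{a_0}).$$
Since $\tau$ is non-degenerate, $\xi'=\varphi(a_1,\dots,a_q,a_0)$. ∎

### The model

Let $\widetilde{\mathcal G}(n)$ be spanned by graphs with an anchoring whose arcs are in the order $1,\dots,n$. The mapping class group acts simply transitively on such anchorings. So $\widetilde{\mathcal G}(n)$ is the cellular complex of the contractible universal cover. The group $\mathrm{Br}_n$ acts freely on it, by braiding the anchors and renumbering the holes.

The differential and the composition modify a graph only within its surface, so they make sense for anchored graphs. The formula for the action makes sense on $K$, using the second reading of each pattern.

The operad and action identities of [WW] continue to hold with anchors. The reason is that they match summands that are isotopic in the surface, as follows.

- For $d^2=0$ and for associativity, the same two blow-ups or attachments are made in either order.
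- For the Leibniz rule, a blow-up of a composite either comes from one factor or creates a vertex in the middle of an edge. The second kind arises once from each end of that edge.
- An edge absorbs a dangling leaf from the left or from the right, with the same result.
- The two blow-ups of a four-valent vertex have isotopic thickenings, and hence the same pattern.

Finally, a degenerate input, or a dangling leaf on the outer circle away from the base point, gives a pattern that ends in a degeneracy. So the action descends to normalized complexes.

Thus $\widetilde{\mathcal G}$ is an admissible operad acting on $K$. The map $\widetilde{\mathcal G}/\mathrm{PBr}\to\mathcal G$ corresponds to the inclusion of pure braids into framed pure braids. It therefore models the inclusion of the little discs into the framed little discs.

To compute the action on $H_0K=R(I)$, apply the counit to the single output strand. All trees retract to counits, and only the disjoint anchors remain. This is the multiplication of $R(I)$. Through the algebra isomorphism $\mathbb D$, the complex $K$ is therefore a projective model of $T$.

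### Conclusion

We have maps
$$(CH_*,\otimes)=\Gamma M\ \longrightarrow\ \Gamma K\ \xleftarrow{\ \Gamma\varphi\ }\ (CH_*(A),\star).$$
The first is induced by a lift of $\mathbb D$. It is an equivalence of non-unital $E_2$-algebras by Lemma 2.

The second is a strict map of such algebras by Lemma 4. It is an equivalence because $\varphi$ is a map of projective resolutions lifting the isomorphism $\Omega=\Psi^{-1}$.

The resulting equivalence from left to right is induced by a lift of $\Psi\mathbb D$. By (3), it is the action of $S$.

For the last assertion, represent the product by a graph in which one hole is enclosed by a loop. No edge can run from that hole to the outer circle, so $\star$ vanishes when that input has positive degree. By homotopy commutativity, the product on homology vanishes outside bidegree $(0,0)$. Over a field, a chain map is determined up to homotopy by its effect on homology. So $\star$, and hence also $\otimes$, is homotopic to a product concentrated in degree zero. This proves (B). ∎

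**Remark.** Comparing only the products needs no diagrams. Let $x$ be a $0$-chain with image $\bar x\in\Gamma\mathbb F$. Then $x\otimes-$ is induced by the endomorphism $\mu(\bar x\otimes-)$ of $\mathbb F$. The map $x\star-$ is multiplication by the central element $\sum\beta x\alpha$, so it is induced by the action of $\Omega\bar x$ on $\mathbb F$. Since $\mathbb D$ is multiplicative and $\Psi$ is $\mathbb A$-linear, $\mathbb S$ intertwines $\mu(\bar x\otimes-)$ with the action of $\mathbb D\bar x=\Omega\mathbb S\bar x$. Hence $S(x\otimes y)\simeq Sx\star Sy$.
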